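\documentclass[12pt,a4paper]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Supports of Harish-Chandra modules]{An elementary proof of the support theorem for Harish-Chandra modules over Witt algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mazorchuk and Zhao showed that a nontrivial simple Harish-Chandra module
over the Witt algebra $W_n$ is either uniformly bounded, and then dense
or punctured, or is the simple quotient of a generalized Verma module
with uniformly bounded top. We give a short self-contained proof for
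all $n\geq 1$. It uses no classification of modules over the Virasoro
algebra or its higher rank analogues.
\end{abstract}

\vskip 5pt
\noindent
{\em 2020 Math. Subj. Class.:} 17B10, 17B65, 17B66, 17B68

\section{Introduction}\label{s1}

The classification of simple Harish-Chandra modules over a Lie algebra
usually starts by separating the parabolically induced modules from the
uniformly bounded ones. For finite-dimensional simple Lie algebras this
step goes back to \cite{Fe} (see also \cite{DMP}), and for the Virasoro
algebra it is a part of Mathieu's theorem (\cite{M}). For the Lie algebra
$W_n$ of vector fields on a torus it is the main theorem of Mazorchuk and
Zhao (\cite[Theorem~1]{MZ2}), on which the complete classification by
Billig and Futorny (\cite{BF}) relies.

The proof in \cite{MZ2} restricts a module to a higher rank Virasoro
subalgebra and repeatedly applies the classification of Lu and Zhao
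(\cite{LZ}), which builds on \cite{Su1,Su2}. It also needs results from
\cite{BZ} and \cite{M}, and the case $n=1$ is quoted from \cite{M}.
The later treatments of related algebras that we know take a similar
route: \cite{XL} follows the lemmata of \cite{MZ2} for Witt superalgebras,
and \cite{Mu} adapts, among others, the method of \cite{LZ} to extended
divergence zero algebras.

In the present paper we prove the theorem directly, without changes of
variables or induction on $n$. The only outside facts we use are the PBW
theorem, the Carath\'eodory and separation theorems for convex sets, and
the fact that a subgroup of $\R$ is dense or cyclic.

To a module $V$ we attach a semigroup $P(V)\subset\Z^n$ of directions in
which root spaces eventually annihilate every vector. It lies in a
half-space, and weight multiplicities are bounded in the directions
outside $-P(V)$. Comparing $V$ with its dual shows that $P(V)$ is empty
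when $V$ is dense or punctured. For the remaining modules and $n>1$, a
single inequality, \eqref{gap}, shows both that the support lies in a
half-space and that this half-space is rational. For $n=1$ we use a
short computation instead.

Several ingredients have predecessors. Lemmata~\ref{l2} and
\ref{l3}\eqref{l3a} are a basis-free form of the usual argument with
generalized highest weight vectors (\cite{Su1,LZ},
\cite[Lemmata~2 and 3]{MZ2}). Sorting roots by the way they act is the
method of \cite{Fe,DMP}, and hyperplane separation is applied to the
complement of the support in \cite[Section~4]{MZ2}. Irrational
half-planes are excluded through the growth of highest weight modules
over rank one subalgebras in \cite[Section~2]{Su2}. The triangular
pairing in Lemma~\ref{l5} is of the kind known for the twisted
Heisenberg--Virasoro algebra at level zero (\cite{Bi}). The cubic identity
in Lemma~\ref{l6} is due to Mazorchuk and Zhao
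(\cite[Section~2]{MZ1}). All of these are proved below in the form we need.
What we have not found in the literature is the duality argument of
Lemma~\ref{l4} and the proof of the key Lemma~\ref{l7}. These two replace
the classification theorems.

Section~\ref{s2} fixes the notation. The theorem is stated and proved in
Section~\ref{s3}.

\section{Notation and preliminaries}\label{s2}

\subsection{Witt algebras and their weight modules}\label{s2.1}

Let $\Bbbk$ be a field of characteristic zero (it need not be
algebraically closed), let $n\geq 1$, and let $\g=W_n$ be the Lie algebra
of derivations of $\Bbbk[t_1^{\pm1},\dots,t_n^{\pm1}]$. Write $\g_0$ for
the span of the elements $\partial_i=t_i\frac{\partial}{\partial t_i}$,
and embed $\Z^n$ into $\g_0^*$ by $\alpha(\partial_i)=\alpha_i$. Then
$\g=\bigoplus_{\alpha\in\Z^n}\g_\alpha$, where $\g_\alpha=t^\alpha\g_0$
has dimension $n$, and
\begin{equation}\label{bracket}
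[t^\alpha\partial,t^\beta\partial']=
t^{\alpha+\beta}\big(\beta(\partial)\partial'-\alpha(\partial')\partial\big),
\qquad \partial,\partial'\in\g_0.
\end{equation}
If $\alpha\neq\beta$, the elements $\partial$ with
$(\beta-\alpha)(\partial)\neq0$ span $\g_0$, so taking
$\partial'=\partial$ gives $[\g_\alpha,\g_\beta]=\g_{\alpha+\beta}$.
Thus, for a vector $v$ in any $\g$-module,
\begin{equation}\label{add}
\g_\alpha v=\g_\beta v=0\ \text{ and }\ \alpha\neq\beta
\quad\Longrightarrow\quad \g_{\alpha+\beta}v=0.
\end{equation}
We denote the standard basis of $\Z^n$ by $e_1,\dots,e_n$ and the standard
scalar product on $\R^n$ by a dot, and put
$B=\{0,\pm e_1,\dots,\pm e_n\}$.

A {\em weight} module is a module $M=\bigoplus_{\mu\in\g_0^*}M_\mu$, where
each $\partial\in\g_0$ acts on $M_\mu$ as $\mu(\partial)$. Its
{\em support} is $\supp(M)=\{\mu:M_\mu\neq0\}$. It is a
{\em Harish-Chandra} module if all $\dim M_\mu$ are finite, and is
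{\em uniformly bounded} if they have a common finite bound. It is
{\em dense} if $\supp(M)$ is a coset of $\Z^n$, and {\em punctured} if
$\supp(M)=\Z^n\setminus\{0\}$. The support of a simple weight module lies
in one coset of $\Z^n$, and equals $\{0\}$ only for the trivial module.

For a simple Harish-Chandra module $M$, the {\em restricted dual}
$M^\vee=\bigoplus_\mu (M_\mu)^*$ has the action $(xf)(u)=-f(xu)$. It is
again a simple Harish-Chandra module, since a submodule of $M^\vee$ is
determined by its annihilator in $M$. For $f\in(M_\mu)^*$ we have
\begin{equation}\label{dual}
\g_\alpha f=0\quad\Longleftrightarrow\quad f(\g_\alpha M_{\mu-\alpha})=0.
\end{equation}

\subsection{Modules of highest weight type}\label{s2.2}

A decomposition $\Z^n=G\oplus\Z\beta$, where $\beta\neq0$, gives
$\g=\mathfrak{n}_G^-\oplus\mathfrak{a}_G\oplus\mathfrak{n}_G^+$ with
\begin{displaymath}
\mathfrak{a}_G=\bigoplus_{\alpha\in G}\g_\alpha,\qquad
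\mathfrak{n}_G^{\pm}=\bigoplus_{\alpha\in G,\ k\geq1}\g_{\alpha\pm k\beta}.
\end{displaymath}
Given a simple weight $\mathfrak{a}_G$-module $X$, let $\mathfrak{n}_G^+$
act on it by zero and induce to $\g$. The result is the
{\em generalized Verma module} $M(G,\beta,X)$. Its proper submodules are
weight modules meeting $X$ trivially, so it has a unique simple quotient
$L(G,\beta,X)$. For any $\nu\in\supp(X)$, the support of this quotient
contains none of the points $\nu+k\beta$, $k\geq1$. Hence $L(G,\beta,X)$
is neither dense nor punctured.

\section{Supports of simple Harish-Chandra modules}\label{s3}

\subsection{Statement of the theorem}\label{s3.1}

\begin{theorem}[{\cite[Theorem~1]{MZ2}}]\label{main}
For a nontrivial simple Harish-Chandra $\g$-module $V$, exactly one of the
following holds:
\begin{enumerate}[(a)]
\item\label{ma} $V$ is dense and uniformly bounded.
\item\label{mb} $V$ is punctured and uniformly bounded.
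\item\label{mc} $V\cong L(G,\beta,X)$, where $G$, $\beta$ and $X$ are as
in Subsection~\ref{s2.2} and $X$ is uniformly bounded.
\end{enumerate}
\end{theorem}

From now on $V$ is as in the theorem and $\Lambda$ is the coset of $\Z^n$
containing $\supp(V)$. The elements of $\Lambda\setminus\supp(V)$ are
called {\em holes}. Note that $V$ is dense or punctured precisely when
it has no nonzero hole.

\subsection{Auxiliary lemmata on vanishing directions}\label{s3.2}

For a simple $\g$-module $M$, let $P(M)$ be the set of those
$\alpha\in\Z^n$ for which every $u\in M$ has the following property:
\begin{equation}\label{van}
\text{for each }\gamma\in\Z^n\text{ we have }\
\g_{\gamma+k\alpha}\,u=0\ \text{ for all }k\gg0.
\end{equation}

\begin{lemma}\label{l2}
Let $M$ be a simple $\g$-module and $\alpha\in\Z^n\setminus B$. If some
nonzero $v\in M$ satisfies $\g_{\alpha+b}v=0$ for all $b\in B$, then
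$\alpha\in P(M)$.
\end{lemma}

\begin{proof}
The vectors $u$ satisfying \eqref{van} form a submodule, because
\begin{displaymath}
\g_{\gamma+k\alpha}\g_\delta u\subset
\g_\delta\g_{\gamma+k\alpha}u+\g_{\gamma+\delta+k\alpha}u.
\end{displaymath}
So it suffices to check \eqref{van} for $v$. For
$k\geq2+\sum_i|\gamma_i|$ we can write $\gamma$ as a sum of $k$ elements
of $B$, among them $e_1$ and $-e_1$. Hence
$\gamma+k\alpha=\beta_1+\dots+\beta_k$, where the $\beta_j\in\alpha+B$ are
not all equal. As $\alpha\notin B$, we have
$\alpha\cdot\alpha>\max_i|\alpha_i|$, so all $\alpha\cdot\beta_j$ are
positive. Order the summands so that $\alpha\cdot\beta_1$ is maximal and
$\beta_2\neq\beta_1$. Then $\beta_1+\dots+\beta_j\neq\beta_{j+1}$ for all
$1\leq j<k$, and repeated use of \eqref{add} gives
$\g_{\gamma+k\alpha}v=0$.
\end{proof}

\begin{lemma}\label{l3}
Let $\lambda\in\Lambda$.
\begin{enumerate}[(a)]
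\item\label{l3a} For all $\alpha\in\Z^n\setminus P(V)$ we have
$\dim V_{\lambda-\alpha}\leq n\sum_{b\in B}\dim V_{\lambda+b}$.
\item\label{l3b} There is a nonzero $a\in\R^n$ such that, for each
$r\in\R$, the numbers $\dim V_{\lambda+\alpha}$ with $a\cdot\alpha>r$ are
bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim \eqref{l3a} is clear for $\alpha\in B$. For other
$\alpha\notin P(V)$, Lemma~\ref{l2} says that the action map
\begin{displaymath}
V_{\lambda-\alpha}\longrightarrow
\bigoplus_{b\in B}\operatorname{Hom}_\Bbbk(\g_{\alpha+b},V_{\lambda+b})
\end{displaymath}
is injective, and \eqref{l3a} follows.

To prove \eqref{l3b} we first check that $P(V)$ is closed under addition.
Let $\alpha,\beta\in P(V)$. If $\alpha=\beta$, then $2\alpha\in P(V)$ by
definition. Otherwise apply \eqref{add} to $\gamma+k\alpha$ and $k\beta$,
which are distinct for large $k$. Also $0\notin P(V)$, as $V$ is
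nontrivial.

It follows that $0$ is not in the convex hull of $P(V)$. Otherwise, by
Carath\'eodory's theorem, $0$ would be a convex combination of affinely
independent elements of $P(V)$. Its coefficients would be rational, and
clearing denominators would give $0\in P(V)$. By the separation theorem
there is a nonzero $a\in\R^n$ with $a\cdot\alpha\geq0$ for all
$\alpha\in P(V)$ (any $a\neq0$ will do if $P(V)$ is empty).

Given $r$, choose $\delta\in\Z^n$ with $a\cdot\delta\leq r$. If
$a\cdot\alpha>r$, then $\delta-\alpha\notin P(V)$. Now apply \eqref{l3a}
to $\lambda+\alpha=(\lambda+\delta)-(\delta-\alpha)$.
\end{proof}

\begin{lemma}\label{l4}
If $\alpha\in P(V)$ and $\lambda\in\Lambda$, then $V_{\lambda+k\alpha}=0$
for all $k\gg0$.
\end{lemma}

\begin{proof}
Recall that $\alpha\neq0$. The spaces $V_{\lambda-b}$, $b\in B$, are
finite-dimensional, so for all large $k$ we have $k\alpha\notin B$ and
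$\g_{k\alpha+b}V_{\lambda-b}=0$ for all $b\in B$. Suppose that
$V_{\lambda+k\alpha}\neq0$ for such a $k$. By \eqref{dual}, all
$\g_{k\alpha+b}$ annihilate $(V_{\lambda+k\alpha})^*$. Hence
$k\alpha\in P(V^\vee)$ by Lemma~\ref{l2}.

Take a nonzero $\nu\in\supp(V)$. If $\beta$ is a sufficiently large
multiple of $k\alpha$, then $\g_\beta$ annihilates both $V_\nu$ and
$(V_\nu)^*$. By \eqref{dual} the latter means that
$\g_\beta V_{\nu-\beta}=0$. Therefore
\begin{displaymath}
\g_0V_\nu=[\g_\beta,\g_{-\beta}]V_\nu\subset
\g_\beta V_{\nu-\beta}+\g_{-\beta}\g_\beta V_\nu=0,
\end{displaymath}
which contradicts $\nu\neq0$.
\end{proof}

\subsection{Auxiliary lemmata on holes}\label{s3.3}

The first of the next two computations serves the case $n>1$, and the
second the case $n=1$.

\begin{lemma}\label{l5}
Let $\nu\in\supp(V)$ and $\alpha\in\Z^n$ be linearly independent over
$\Bbbk$. If $\nu+\alpha$ is a hole, then $\dim V_{\nu-N\alpha}\geq N$ for
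every integer $N\geq1$.
\end{lemma}

\begin{proof}
Choose $\partial,\partial'\in\g_0$ with $\alpha(\partial)=1$,
$\alpha(\partial')=0$ and $\nu(\partial')=1$. For $i\in\Z$ put
$x_i=t^{i\alpha}\partial$ and $y_i=t^{i\alpha}\partial'$. By
\eqref{bracket},
\begin{displaymath}
[x_i,y_j]=jy_{i+j},\qquad [y_i,y_j]=0.
\end{displaymath}
Let $0\neq v\in V_\nu$. Then $x_1v=y_1v=0$, whence $y_jv=0$ for all
$j\geq1$. From $y_0v=v$ and $x_1y_{-j}v=-jy_{1-j}v$ we get, by induction,
$y_{-j}v\neq0$ for all $j\geq0$.

Consider the vectors $w_i=x_{-i}y_{i-N}v\in V_{\nu-N\alpha}$, where
$1\leq i\leq N$. For $j\geq1$ we have
\begin{displaymath}
y_jw_i=[y_j,x_{-i}]\,y_{i-N}v=-j\,y_{i-N}\,y_{j-i}v.
\end{displaymath}
This vector is zero for $i<j$ and nonzero for $i=j$. So $w_j$ is not in the
span of $w_1,\dots,w_{j-1}$, and $w_1,\dots,w_N$ are linearly independent.
\end{proof}

For $n=1$ we identify $\g_0^*$ with $\Bbbk$ and write
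$L_i=t_1^i\partial_1$, so that $[L_i,L_j]=(j-i)L_{i+j}$.

\begin{lemma}\label{l6}
Let $n=1$, let $\mu$ be a hole, and let $k\geq1$ be an integer such that
$\mu\notin\{0,\pm k\}$. Then $L_{jk}V_{\mu-k}=0$ for all $j\geq1$.
\end{lemma}

\begin{proof}
The elements $E_i=\frac1kL_{ik}$ satisfy $[E_i,E_j]=(j-i)E_{i+j}$. Take
$v\in V_{\mu-k}$ and put $w=E_2v\in V_{\mu+k}$. Since $V_\mu=0$, we have
$E_1v=0$ and $E_{-1}w=0$. Moreover, $E_0w=cw$ with
$c=1+\mu/k\notin\{0,1,2\}$.

From $E_1v=0$ we get $E_1w=E_3v$ and $E_1^3w=6E_5v$. As $E_5=[E_2,E_3]$,
this gives
\begin{equation}\label{cubic}
(E_1^3-6E_2E_1+6E_3)w=0.
\end{equation}
Using $E_{-1}w=0$ and $[E_{-1},E_i]=(i+1)E_{i-1}$ we compute
\begin{align*}
E_{-1}^3E_1^3w&=24c(c+1)(2c+1)w,\\
E_{-1}^3E_2E_1w&=12c(3c+1)w,\\
E_{-1}^3E_3w&=24cw.
\end{align*}
Applying $E_{-1}^3$ to \eqref{cubic} thus yields $48c(c-1)(c-2)w=0$, so
$w=0$. Hence $E_1v=E_2v=0$, which implies $E_jv=0$ for all $j\geq1$.
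\end{proof}

\subsection{The key lemma}\label{s3.4}

Fix a nonzero $\lambda\in\supp(V)$. Every $a\in\R^n$ defines a
{\em height} function $h:\Lambda\to\R$ by $h(\lambda+\alpha)=a\cdot\alpha$.

\begin{lemma}\label{l7}
Assume that $V$ has a nonzero hole. Then $a$ can be chosen so that
$h(\Lambda)=\Z$, the function $h$ is bounded above on $\supp(V)$, and
$\dim V_\xi$ is bounded on each level set of $h$.
\end{lemma}

\begin{proof}
{\em The case $n>1$.} Take $a$ from Lemma~\ref{l3}\eqref{l3b}. Then
$\dim V_\xi$ is bounded on each level set of $h$, and there is an
integer $N\geq1$ such that $\dim V_\xi<N$ whenever $h(\xi)>-1$.

Let $\nu\in\supp(V)$ satisfy $h(\nu)\geq0$, and let $\mu$ be a hole such
that $\mu$ and $\nu$ are linearly independent. We claim that
\begin{equation}\label{gap}
h(\mu)\geq h(\nu)+\frac1N.
\end{equation}
Indeed, put $\alpha=\mu-\nu$. Lemma~\ref{l5} gives
$\dim V_{\nu-N\alpha}\geq N$, so that $h(\nu)-N\,a\cdot\alpha\leq-1$.
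Hence $a\cdot\alpha\geq1/N$, as claimed.

Now fix a nonzero hole $\mu$. By \eqref{gap}, $h$ is bounded above on
$\supp(V)\setminus\Bbbk\mu$. The vectors $\alpha\in\Z^n$ with
$a\cdot\alpha>0$ generate $\Z^n$. As $n>1$, one of them lies outside
$\Bbbk\mu$. For this $\alpha$ and large $k$, the point $\mu'=\mu+k\alpha$
lies outside $\Bbbk\mu$ and is too high to be in the support, so it is a
hole. By \eqref{gap}, $h$ is bounded above on
$\supp(V)\setminus\Bbbk\mu'$ too. Since $\Bbbk\mu\cap\Bbbk\mu'=\{0\}$, it
is bounded above on $\supp(V)$.

Let $s\geq0$ be the supremum of $h$ on $\supp(V)\setminus\{0\}$. Choose a
nonzero $\nu\in\supp(V)$ with $h(\nu)\geq0$ and $h(\nu)+1/N>s$. Every point
of $\Lambda\setminus\Bbbk\nu$ of height greater than $s$ is a hole. So, by
\eqref{gap}, all points of $\Lambda$ with height in the nonempty open
interval $(s,\,h(\nu)+1/N)$ belong to $\Lambda\cap\Bbbk\nu$. The latter
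set is a coset of the cyclic group $\Z^n\cap\Bbbk\nu$. Therefore $h$ takes
only finitely many values in this interval. The nonzero subgroup
$h(\Lambda)$ of $\R$ is thus not dense, hence is cyclic. Multiplying $a$
by a positive number, we get $h(\Lambda)=\Z$.

\smallskip
{\em The case $n=1$.} Here level sets are single points, so we only have
to show that $\supp(V)$ is bounded on one side, and then take $a=\pm1$.
Let $\mu$ be a nonzero hole. We are done if $V_{\mu-k}=0$ for all $k\gg0$.
Otherwise choose $k\geq2$ such that $V_{\mu-k}\neq0$ and Lemma~\ref{l6}
applies to each of $k-1$, $k$ and $k+1$. Put $m=(k-1)k(k+1)$. Then $L_m$
annihilates $V_{\mu-k-1}$, $V_{\mu-k}$ and $V_{\mu-k+1}$. Hence
$[L_{\pm1},L_m]=(m\mp1)L_{m\pm1}$ annihilates $V_{\mu-k}$ as well, and
$m\in P(V)$ by Lemma~\ref{l2}. Lemma~\ref{l4}, applied to the weights
$\mu+1,\dots,\mu+m$, shows that $V_{\mu+j}=0$ for all $j\gg0$.
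\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{s3.5}

The three possibilities exclude one another, by the definitions and the
last sentence of Subsection~\ref{s2.2}.

Suppose that $V$ is dense or punctured. It has at most one hole, so
$P(V)=\varnothing$ by Lemma~\ref{l4}. Then $V$ is uniformly bounded by
Lemma~\ref{l3}\eqref{l3a}, and we are in case \eqref{ma} or \eqref{mb}.

Otherwise $V$ has a nonzero hole. Take $a$ and $h$ from Lemma~\ref{l7},
put $G=\{\alpha\in\Z^n:a\cdot\alpha=0\}$ and choose $\beta\in\Z^n$ with
$a\cdot\beta=1$. Then $\Z^n=G\oplus\Z\beta$. The function $h$ attains its
maximum on $\supp(V)$. Let $X$ be the sum of the weight spaces of this
maximal height. It is a nonzero uniformly bounded $\mathfrak{a}_G$-module,
and $\mathfrak{n}_G^+X=0$. If $X'$ is a nonzero $\mathfrak{a}_G$-submodule
of $X$, then $V=U(\mathfrak{n}_G^-)X'$ by simplicity of $V$ and the PBW
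theorem. As $\mathfrak{n}_G^-$ lowers the height, this forces $X'=X$. So
$X$ is simple and $V$ is a simple quotient of $M(G,\beta,X)$. Hence
$V\cong L(G,\beta,X)$, which is case \eqref{mc}. \qed

\end{document}
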